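\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
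\DeclareMathOperator{\Cov}{Cov}

\title[Gibbs permutations at vanishing temperature]{Gibbs permutations and Schr\"odinger bridges\\ at vanishing temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random permutations of $N$ points with arbitrary product weights, a class that contains the Poisson contingency tables. For bounded costs, Duan, Lyu and Powell identified the fluctuations as a white noise conditioned on its marginals. We prove that this description needs no bound on the cost, no regularity and no spectral gap. The only hypothesis is that a resistance parameter of the mean matrix is at most a fixed negative power of $\log N$. Linear statistics are then asymptotically Gaussian, with variance given by a least squares problem, and the matrix of permanental minors has rank one up to factors $1+o(1)$. The criterion is sharp up to the logarithms. For Mallows-type permutations of a point cloud in dimension $d\ge2$, the Schr\"odinger bridge gives every marginal probability and the Gaussian fluctuations as soon as each point has polylogarithmically many destinations within range. The proof uses no asymptotic formula for the permanent. It alternates a self-improving covariance estimate, obtained by revealing a small part of the permutation, with analytic continuation in the weight of unmatched points.
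\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $N\times N$ matrix with positive entries. The \emph{Gibbs permutation} with weights $A$ is the random element $\sigma$ of $S_N$ with law
\begin{equation}\label{eq:gibbs}
\P(\sigma)=\frac1{\per A}\prod_{i=1}^N A_{i\sigma(i)}.
\end{equation}
Two doubly stochastic matrices are attached to it. The \emph{mean matrix} is
\[
P_{ij}:=\P(\sigma(i)=j)=A_{ij}\,\frac{\per A(i|j)}{\per A},
\]
where $A(i|j)$ is $A$ without row $i$ and column $j$. The \emph{Schr\"odinger bridge} $D$ is the unique doubly stochastic matrix of the form $A_{ij}e^{\alpha_i+\beta_j}$. If $A=e^{-\kappa/\eps}$, then $D$ solves the entropic optimal transport problem with cost $\kappa$ and temperature $\eps$. We study the linear statistics $\Upsilon(f):=\sum_i f_{i\sigma(i)}$.

\subsection{Bounded costs}

For a doubly stochastic matrix $Q$, set
\[
\norm f_Q^2:=\sum_{i,j}Q_{ij}f_{ij}^2,\qquad V_Q(f):=\min_{\alpha,\beta\in\R^N}\norm{f-\alpha\oplus\beta}_Q^2 .
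\]
Hoeffding \cite{Hoe} proved that linear statistics of a uniform permutation are asymptotically Gaussian. Duan, Lyu and Powell \cite[Theorem~2.10]{DLP} extended this to costs that converge uniformly to a continuous function, at fixed temperature. They identified the variance as the limit of $V_D(f)$, and thereby settled a conjecture of Mukherjee \cite{Muk}. They also showed that a matrix of independent Poisson variables conditioned on its row and column sums is the matrix of block counts of a Gibbs permutation \cite[Proposition~4.1]{DLP}. Results on \eqref{eq:gibbs} are therefore results on Poisson contingency tables.

\subsection{Vanishing temperature}

With a bounded cost at fixed temperature, every entry of $D$ is of order $1/N$. Entropic transport approximates optimal transport only when $\eps\to0$, and then $D$ concentrates near the graph of a map. For $N$ evenly spread points in $[0,1]^d$ and the quadratic cost, a point has about $N\eps^{d/2}$ likely destinations, and the spectral gap of $D$ is of order $\eps$. The proof in \cite{DLP} rests on an expansion of the permanent \cite{McC} that requires both a dense matrix and a gap. This leaves a basic question: for which weights, and down to which temperature, does the bridge describe the permutation?

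\subsection{Overview of results}

We show that the relevant quantity is an electrical resistance $\rho$ (Definition~\ref{def:rho}). It is small when the random walk defined by the matrix takes well spread steps and rarely returns to its starting point before it has mixed. The mixing itself may be very slow. If $\rho(P)$ is at most a fixed negative power of $\log N$, then linear statistics are Gaussian with variance $V_P$, and $P$ is a row and column scaling of $A$ up to factors $1+o(1)$ (Theorem~\ref{thm:main}). For positive semidefinite weights, for transitive weights, and for weights whose gap is not too small, the hypothesis can be checked on the bridge, and $P=(1+o(1))D$ entrywise (Theorem~\ref{thm:bridge}). For the quadratic cost on a point cloud in dimension $d\ge2$, this covers all $\eps\ge N^{-2/d}(\log N)^{C}$ (Corollary~\ref{cor:cloud}). At $\eps=N^{-2/d}$ a point has only boundedly many likely destinations.

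\subsection{Organization}

The results are stated in Section~\ref{sec:results} and compared with earlier work in Section~\ref{sec:background}. Section~\ref{sec:systems} introduces matchings with unmatched points. Section~\ref{sec:covariance} proves a covariance estimate for them, and Section~\ref{sec:proofs} deduces the theorems.

\subsection{Notation}

We write $(\alpha\oplus\beta)_{ij}:=\alpha_i+\beta_j$. The average of the coordinates of $\alpha$ is $\bar\alpha$, the largest absolute entry of $f$ is $\norm f_\infty$, and $J$ is the matrix with all entries $1/N$. Constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, are absolute unless stated otherwise. Throughout, $N$ is larger than an absolute constant.

\section{Statement of results}\label{sec:results}

\subsection{The resistance parameter}

\begin{definition}\label{def:rho}
For a doubly stochastic matrix $Q$, let $\rho(Q)\in(0,\infty]$ be the least number such that, for all $\alpha,\beta\in\R^N$,
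\[
\max_i\sum_jQ_{ij}(\beta_j-\bar\beta)^2\le\rho(Q)\norm{\alpha\oplus\beta}_Q^2,\qquad
\max_j\sum_iQ_{ij}(\alpha_i-\bar\alpha)^2\le\rho(Q)\norm{\alpha\oplus\beta}_Q^2 .
\]
The \emph{gap} of $Q$ is $\gamma(Q):=1-\norm{Q-J}_{\mathrm{op}}^2$.
\end{definition}

\begin{lemma}\label{lem:rho}
We have $1/N\le\rho(Q)\le\norm Q_\infty/\gamma(Q)$, and $\rho((1-t)J+tQ)\le\rho(Q)$ for $t\in[0,1]$. Moreover,
\begin{equation}\label{eq:returns}
\rho(Q)\le2\norm Q_\infty+2\max_{T\in\{QQ^\top,\,Q^\top Q\}}\ \max_j\ \sum_{n\ge1}\Big((T^n)_{jj}-\frac1N\Big).
\end{equation}
\end{lemma}

The sum in \eqref{eq:returns} is the expected number of returns to $j$ of the chain $T$, in excess of the number at equilibrium.

\subsection{Fluctuations and permanental minors}

\begin{theorem}\label{thm:main}
Let $0<\delta\le(\log N)^{-5}$, and let $A$ be a positive $N\times N$ matrix whose mean matrix satisfies $\rho(P)\le\delta^{400}$.
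\begin{enumerate}
\item[(i)] For every $f$ with $\norm f_P\le1$ and $\norm f_\infty\le c$,
\[
\Big|\log\E\,e^{\Upsilon(f)-\E\Upsilon(f)}-\tfrac12V_P(f)\Big|\le C\big(\delta+\norm f_\infty\big).
\]
\item[(ii)] There are $\alpha,\beta\in\R^N$ such that, for all $i$ and $j$,
\[
\Big|\log\frac{\per A(i|j)}{\per A}-\alpha_i-\beta_j\Big|\le C\delta .
\]
\end{enumerate}
\end{theorem}

We have not tried to optimize the exponents. Part (i) gives convergence of moment generating functions near the origin, and hence the following.

\begin{corollary}[Central limit theorem]\label{cor:clt}
Consider a sequence of positive weight matrices with $N\to\infty$ and $\rho(P)\le(\log N)^{-2000}$. If $\norm{f_N}_P=O(1)$, $\norm{f_N}_\infty\to0$ and $V_P(f_N)\to v$, then
\[
\Upsilon(f_N)-\E\Upsilon(f_N)\Longrightarrow\mathcal N(0,v),
\]
and all moments converge.
\end{corollary}

Joint convergence follows by linearity. For a Poisson contingency table $X$, take $A$ and $f$ constant on blocks. Then $\Upsilon(f)=\sum f_{ij}X_{ij}$ and $V_P(f)=\min\sum\E[X_{ij}](f_{ij}-\alpha_i-\beta_j)^2$, where the indices now label blocks.

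\subsection{The Schr\"odinger bridge}

The weights $A$ and $D$ define the same permutation, so we may assume that the weights are doubly stochastic. Zero entries are allowed in the next theorem.

\begin{theorem}\label{thm:bridge}
Consider a sequence of Gibbs permutations with $N\to\infty$ and doubly stochastic weights $D$. Assume one of the following.
\begin{enumerate}
\item[(a)] $D$ is symmetric positive semidefinite, and $\rho(D)\le(\log N)^{-2001}$.
\item[(b)] The group of pairs of row and column permutations fixing $D$ is transitive on rows and on columns, and $\rho(D)\le(\log N)^{-2001}$.
\item[(c)] $\rho(D)\le(\gamma(D)/\log N)^{2001}$.
\end{enumerate}
Then $|P_{ij}-D_{ij}|\le C(\log N)^{-4}D_{ij}$ for all $i,j$. Moreover, the conclusion of Corollary~\ref{cor:clt} holds whenever $\norm{f_N}_D=O(1)$, $\norm{f_N}_\infty\to0$ and $V_D(f_N)\to v$.
\end{theorem}

If the entries of $\log A$ lie in an interval of length $b$, then $e^{-2b}\le ND_{ij}\le e^{2b}$ \cite[Lemma~5.2]{DLP}, and so $\gamma(D)\ge e^{-2b}$. Case (c) thus covers all costs of size at most $c\log N$, for tables with arbitrary margins. Cases (a) and (b) involve no gap.

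\subsection{Mallows-type permutations}

\begin{corollary}\label{cor:cloud}
Fix $d\ge1$, $q\in(0,2]$ and $B\ge1$. Divide $[0,1]^d$ into cubes of side $\ell=\ell_N$, where $1/\ell$ is an integer. Let $\xi_1,\dots,\xi_N\in[0,1]^d$ be such that each cube contains between $N\ell^d/B$ and $BN\ell^d$ of these points, and let $A_{ij}=\exp(-|\xi_i-\xi_j|^q/\ell^q)$. Then the conclusions of Theorem~\ref{thm:bridge} hold provided that
\[
N\ell^{\max(d,2)}\ge(\log N)^{2003}.
\]
\end{corollary}

For $d=1$ and $q=1,2$, these are the Mallows models for Spearman's footrule and rank correlation, with the diverging parameter $\ell^{-q}$. The next example shows how the limiting noise looks at low temperature, and that $\rho\to0$ is needed.

\begin{example}\label{ex:torus}
Index the rows and columns by $(\Z/L\Z)^d$, so that $N=L^d$. Let $D_{ij}$ be constant on $\{|j-i|_\infty\le W\}$ and zero elsewhere, where $W\to\infty$ and $W/L\to0$. The proof of Corollary~\ref{cor:cloud} bounds $\rho(D)$ by a multiple of $L/W^2$, $W^{-2}\log L$ and $W^{-d}$ for $d=1$, $d=2$ and $d\ge3$, respectively.

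For a vector field $F$ that is a trigonometric polynomial on the unit torus, let
\[
f_{ij}=\sqrt{3/N}\;F(i/L)\cdot(j-i)/W .
\]
By translation invariance, $V_D(f)$ is a sum over the Fourier modes of $F$. At a frequency $k\ne0$, the separable functions are spanned, as functions of the jump $y$, by $1$ and $e^{2\pi\mathrm ik\cdot y/L}$. As $W/L\to0$, this span approaches that of $1$ and $k\cdot y$, so the projection removes the component of $\hat F(k)$ along $k$. Hence $V_D(f)$ tends to the squared $L^2$ norm of the divergence-free part of $F$. When (b) holds, the displacements therefore converge to divergence-free white noise.

Now let $d=1$, $F=1$ and $W\sim B\sqrt N$. Then $\rho(D)\lesssim B^{-2}$ and $V_D(f)\to1$. The total displacement is a multiple of $N$, so $\Upsilon(f)$ lies in a lattice of mesh $\sqrt3/B+o(1)$ and has no Gaussian limit. Thus $(\log N)^{-2001}$ in (b) cannot be replaced by any positive constant.
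\end{example}

\section{Background and discussion}\label{sec:background}

\subsection{Gibbs permutations and tables}

The closest earlier result is the central limit theorem of \cite{DLP}, from which we take the form of the variance. That paper also treats the partition function and the spectrum, which we do not. Harchaoui, Liu and Pal \cite{HLP} studied the fluctuations caused by random margins at fixed temperature. Saddle point methods \cite{BH,IM} estimate the number of dense tables with relative error $o(1)$. Kenyon and Pohoata \cite{KP} obtained Gaussian fluctuations on a fixed graph when the margins tend to infinity. Kahn and Kim \cite{KK} analyzed uniformly random matchings, not necessarily perfect, in arbitrary regular graphs of large degree.

The minors in Theorem~\ref{thm:main}(ii) are the monomer correlations of statistical mechanics. Klippel, Taggi and Wu \cite{KTW} bound them from below for translation invariant, reflection positive weights. Their weights may have a fixed range, which ours may not. On the other hand, Theorem~\ref{thm:main} assumes no symmetry and gives asymptotic equalities.

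\subsection{The method}

We allow unmatched vertices, called monomers, with density at least $\zeta$. If $\zeta$ is not too small, a crude covariance bound is elementary. Two steps then alternate.

The first step turns a crude bound into a sharp one. We reveal a small random part of the matching. The response of the system to a perturbation is then almost a bounded martingale, so its increments are square summable. These increments measure how far the response is from being additively separable. The resistance hypothesis shows that the few increments that matter are small.

The second step extends a sharp bound at density $\zeta$ to a crude bound at density $\zeta/(1+(\log N)^{-3})$, by analytic continuation. After $O((\log N)^4)$ rounds, only a few unmatched columns remain. We remove them using G{\aa}rding's theory of hyperbolic polynomials \cite{Gar}.

Revealing coordinates to control covariances is the basis of spectral independence and of localization schemes \cite{ALO,CE}. Covariance bounds were derived from zero-free regions in \cite{CLV}. The zero-free region and the path identity that we use are due to Heilmann and Lieb \cite{HL}. Inequality \eqref{eq:three} comes from the discriminant of a Rayleigh difference, in the sense of \cite{Bra}. That random deletions preserve resistances is proved as in \cite{AW,SS}. Hyperbolicity was brought to the study of permanents by Gurvits \cite{Gur}.

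\subsection{Limitations}

We center $\Upsilon(f)$ at its mean, whereas \cite{DLP} centers at the bridge. Our bound on $P-D$ is too weak to exchange the two. We also do not prove that $P\approx D$ outside the three cases of Theorem~\ref{thm:bridge}. For a general positive bridge with $\rho(D)\le\delta^{400}$, Theorem~\ref{thm:main} applies to the Gibbs permutation whose mean matrix is exactly $D$. By part (ii), its weights are $D_{ij}e^{O(\delta)}$ up to row and column factors.

\section{Monomer--dimer systems}\label{sec:systems}

\subsection{Systems and responses}

A \emph{system} $\cS$ has a set $\cV$ of at most $2N$ vertices, divided into rows and columns. Its \emph{atoms} are the \emph{monomers} $v=\{v\}$ and the \emph{dimers} $ij=\{i,j\}$, which consist of one row and one column. Each atom $a$ has a weight $\lambda_a>0$. A configuration is a partition of $\cV$ into atoms, chosen with probability proportional to the product of their weights. Let $n_a$ indicate that $a$ is used, and let $p_a:=\E n_a$. Then $\sum_{a\ni v}p_a=1$ for each vertex $v$.

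For $U\subset\cV$, let $\cS-U$ be the system with the vertices of $U$ deleted, and let $Z(U)$ be its partition function. Its other quantities carry the superscript $U$, and we put $p_b^U:=0$ if $b$ meets $U$. The ratios $x_v:=Z(v)/Z(\emptyset)$ satisfy
\begin{equation}\label{eq:cavity}
\frac1{x_v}=\lambda_v+\sum_j\lambda_{vj}x_j^v,\qquad p_v=\lambda_vx_v,\qquad p_{ij}=\lambda_{ij}x_ix_j^i .
\end{equation}
Multiplying each $\lambda_a$ by $\prod_{v\in a}c_v$ does not change the law. With $c_v=x_v$ we obtain the \emph{normalized} weights, for which $x\equiv1$.

We use the following standard fact \cite[Theorem~3.6]{Bro}. In a finite exponential family, the mean of the sufficient statistic is a homeomorphism from the parameters, modulo those that do not affect the law, onto the relative interior of the convex hull of its values. Bipartite matching polytopes are integral. Hence the normalized systems on $\cV$ are parametrized continuously by the positive vectors $p$ with $\sum_{a\ni v}p_a=1$ for all $v$.

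For functions on atoms, let $\norm f^2:=\sum_ap_af_a^2$ and $Y_f:=\sum_af_an_a$. The \emph{gradient} of $\varphi\in\R^\cV$ is $\nabla\varphi(a):=\sum_{v\in a}\varphi_v$, and $V(f):=\min_\varphi\norm{f-\nabla\varphi}^2$. Define
\[
r_a(b):=\frac{p_b^a}{p_b}-1=r_b(a),\qquad Rf(a):=\sum_bp_b\,r_a(b)f_b .
\]
The operator $R$ is self-adjoint. With $F(U):=\E^UY_f$, we have
\begin{equation}\label{eq:response}
Rf(a)=F(a)-F(\emptyset),\qquad\Cov(n_a,Y_f)=p_a\,(f+Rf)(a).
\end{equation}
Since $\sum_{a\ni v}n_a=1$,
\begin{equation}\label{eq:conservation}
f+Rf\ \text{ is orthogonal to all gradients},\qquad \sum_a|a|\,p_a\,r_b(a)=-|b| .
\end{equation}
By \eqref{eq:response}, and by conditioning on the atom that covers $w$,
\begin{equation}\label{eq:onestep}
Rf(w)=-\sum_{a\ni w}p_af_a-\sum_jp_{wj}\,R^wf(j),\qquad Rf(ij)=Rf(i)+R^if(j).
\end{equation}

\begin{lemma}\label{lem:correlation}
For every vertex $w$ and dimer $ij$, we have $r_i(j)\ge0$ and
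\begin{gather}
\sum_{v\in\cV}p_v|r_w(v)|=1,\label{eq:ward}\\
|r_w(ij)-r_w(i)-r_w(j)|\le2\min\big\{1,\sqrt{r_i(j)}\big\}\,\big(|r_w(i)|+|r_w(j)|\big).\label{eq:three}
\end{gather}
\end{lemma}

\begin{proof}
The Heilmann--Lieb identity \cite{HL} states that, for $v\ne w$ and arbitrary real monomer weights,
\begin{equation}\label{eq:HL}
Z(v)Z(w)-Z(\emptyset)Z(\{v,w\})=\sum_\pi(-1)^{|\pi|}\lambda(\pi)Z(\pi)^2 .
\end{equation}
The sum is over simple paths $\pi$ of dimers from $v$ to $w$. Here $|\pi|$ is the number of dimers and $\lambda(\pi)$ is the product of their weights. Thus $r_w(v)\le0$ if $v$ and $w$ are on the same side, and $r_w(v)\ge0$ otherwise. The number of monomers on the side of $w$ minus the number on the other side is deterministic, and it drops by one when $w$ is deleted. This gives \eqref{eq:ward}.

Put $r:=r_i(j)$. If $w\in ij$, the left side of \eqref{eq:three} is $r$ and the last factor is $1+r$, so the bound holds. Otherwise, normalize the weights and define $m$ by
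\[
Z(\{w,i,j\})/Z(\emptyset)=1+r+r_w(i)+r_w(j)+m .
\]
Add $y\in\R$ to $\lambda_w$ and apply \eqref{eq:HL} to the pair $i,j$. This gives
\[
(1+y)^2r+(1+y)y\,m-y^2r_w(i)r_w(j)\ge0\qquad\text{for all }y .
\]
Hence $m^2\le4r|r_w(i)r_w(j)|$, and so $|m|\le\sqrt r\,(|r_w(i)|+|r_w(j)|)$. Since $r_w(ij)=(r_w(i)+r_w(j)+m)/(1+r)$, the claim follows.
\end{proof}

In particular, normalized weights satisfy $\lambda_v=p_v$ and $\lambda_{ij}=p_{ij}/(1+r_i(j))\le p_{ij}$.

\subsection{Energy forms}

Functions on $\cV$ are given the value $0$ at $\emptyset$. Let $\cE(\varphi):=\norm{\nabla\varphi}^2$.

\begin{definition}
For $0<\rho\le\frac12$ and $\zeta>0$, the class $\cG(\rho,\zeta)$ consists of the systems such that
\begin{equation}\label{eq:hardy}
p_v\ge\zeta\qquad\text{and}\qquad\sum_jp_{vj}\varphi_j^2\le\rho\,\cE(\varphi)\qquad\text{for all }v\in\cV,\ \varphi\in\R^\cV .
\end{equation}
\end{definition}

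Taking $\varphi=\mathbf 1_j$ shows that $p_{ij}\le\rho$ in this class. Define
\[
Q_v(\varphi):=\min_{y\in\R}\sum_{a\ni v}p_a(y+\varphi_{a\setminus v})^2=\frac12\sum_{a,b\ni v}p_ap_b(\varphi_{a\setminus v}-\varphi_{b\setminus v})^2
\]
and
\begin{align*}
\cF(u)&:=\min\{\cE(\varphi):\varphi=u\text{ on rows}\}+\min\{\cE(\varphi):\varphi=u\text{ on columns}\}\\
&\phantom{:}=\sum_vQ_v(u)+\sum_vp_vu_v^2=\sum_{\{v,w\}\subset\cV\cup\{\emptyset\}}c_{vw}(u_v-u_w)^2 ,
\end{align*}
where $c_{vw}=\sum_jp_{vj}p_{wj}$ and $c_{v\emptyset}=p_v+\sum_jp_{vj}p_j$. For $W\subset\cV$, let $|u|_W^2$ be the last sum restricted to $W\cup\{\emptyset\}$. We apply $\cF$ and $|\cdot|_W$ to functions on atoms by restricting them to monomers. In $\cG(\rho,\zeta)$,
\begin{equation}\label{eq:forms}
Q_v\le\rho\,\cE,\quad\sum_vQ_v\le2\cE,\quad\sum_jp_{vj}u_j^2\le\rho\,\cF(u),\quad\varphi_v^2\le3\cE(\varphi),\quad\frac{u_v^2}3\le\cF(u)\le\sum_wu_w^2 .
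\end{equation}
For the bound on $\varphi_v$, average the square of $\varphi_v=\nabla\varphi(a)-\varphi_{a\setminus v}$ over $a\ni v$. The other bounds follow from this one and the definitions.

Let $\cS\in\cG(\rho,\zeta)$ and $\eta\le1/10$. A system $\cS'$ on $W\subset\cV$ is \emph{$\eta$-close} to $\cS$ if
\[
|\log(p'_a/p_a)|\le\eta\ \text{ for all atoms }a\subset W,\qquad\text{and}\qquad\sum_{v\notin W}Q_v\le\eta\,\cE .
\]
Primes mark the quantities of $\cS'$.

\begin{lemma}\label{lem:close}
If $\cS'$ is $\eta$-close to $\cS$, then $\cS'\in\cG(e^{4\eta}\rho,e^{-\eta}\zeta)$. Every $u\in\R^W$ has an extension $\tilde u$ to $\cV$ with
\[
|u|_W^2\le\cF(\tilde u)\le2\cF'(u)\le4|u|_W^2 .
\]
Finally, $|V'(f)-V(f)|\lesssim\eta\norm f^2+\sum_{a\not\subset W}p_af_a^2$ for every $f$.
\end{lemma}

\begin{proof}
Extend $\varphi\in\R^W$ so as to minimize $\cE$. For $v\notin W$, the atoms containing $v$ then contribute exactly $Q_v(\varphi)$. So the atoms not contained in $W$ contribute at most $\eta\,\cE(\varphi)$, and $\cE(\varphi)\le e^\eta\cE'(\varphi)/(1-\eta)$. This proves the first claim.

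Applying this extension to the two minimizers in the definition of $\cF'(u)$ produces $\tilde u$. The bound $\cF'(u)\le2|u|_W^2$ holds because $c'_{vw}\le e^{2\eta}c_{vw}$.

Clearly $V'(f)\le e^\eta V(f)$. Conversely, the minimizer $\varphi$ for $V'(f)$ has $\cE'(\varphi)\le2\norm f^2$, and its extension gives $V(f)\le e^\eta V'(f)+2\sum_{a\not\subset W}p_af_a^2+2\eta\,\cE(\varphi)$.
\end{proof}

\section{Proof of the covariance estimate}\label{sec:covariance}

In this section $1/N\le\delta\le(\log N)^{-5}$. A \emph{unit source} is a function $f$ with $\norm f\le1$, or a function $f=\mathbf 1_b/p_b$ for an atom $b$. In the second case $Rf=r_b$.

We call a system \emph{weakly regular} if
\[
\norm{Rf}^2+\cF(Rf)\le\delta^{-11}\ \text{ for all unit sources},\qquad|r_a(b)|\le\delta^3\ \text{ for all disjoint atoms}.
\]
We call it \emph{regular} if, for all unit sources $f$ and all atoms $a$,
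\begin{align}
\norm{Rf}^2+\cF(Rf)&\le K_*,\label{eq:R1}\\
|Rf(a)|&\le2\sum_{b\cap a\ne\emptyset}p_b|f_b|+K_*\delta^{20},\label{eq:R2}\\
|\Var Y_f-V(f)|&\le K_*\delta\qquad\text{if }\norm f\le1 .\label{eq:R3}
\end{align}
Here $K_*$ is the absolute constant produced by Lemma~\ref{lem:improve}. Note that \eqref{eq:R2} gives $|r_a(b)|\le K_*\delta^{20}$ for disjoint atoms.

\begin{prop}\label{prop:regular}
Every system in $\cG(\delta^{40}/2,N^{-11})$ is regular.
\end{prop}

\subsection{Many monomers}

\begin{lemma}\label{lem:start}
Every system in $\cG(\delta^{40},\delta^2)$ is weakly regular.
\end{lemma}

\begin{proof}
Normalize the weights. By \eqref{eq:cavity}, every subsystem $\cS-U$ has $x^U_v\le\delta^{-2}$, and hence $x_v^U\ge\delta^2$. Its monomer probabilities are therefore at least $\delta^4$, and its dimer probabilities are at most $\delta^{36}$.

For $v\ne w$, \eqref{eq:onestep} gives $r_v(w)=-(1+r_v(w))\sum_jp_{wj}r_v^w(j)$. By \eqref{eq:ward}, $|r_v(w)|\lesssim\delta^{32}$, and the same holds in every subsystem. For disjoint atoms, $1+r_a(b)$ is a product of at most four factors $1+r^U_v(w)$. Thus $|r_a(b)|\le\delta^3$.

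By \eqref{eq:ward} and \eqref{eq:three}, deleting a vertex from any subsystem changes the vector $p$ by at most $4\delta^{-4}$ in $\ell^1$. Hence $\sum_bp_b|r_a(b)|\le8\delta^{-4}$ for every atom $a$. By the Schur test and the bound $|r_a(b)|\le1$, we get $\norm{Rf}^2\le64\delta^{-8}$ for all unit sources. Finally, $\cF(Rf)\le\delta^{-2}\norm{Rf}^2$ by \eqref{eq:forms}.
\end{proof}

\subsection{Self-improvement}

\begin{lemma}\label{lem:improve}
Let $\rho\le\delta^{40}$. If all systems in $\cG(\rho,\zeta)$ are weakly regular, then all systems in $\cG(e^{-2\delta}\rho,e^{2\delta}\zeta)$ are regular.
\end{lemma}

\begin{proof}
Put $K:=\delta^{-11}$ and $\theta:=\delta^{23}$. In Steps 1--4 we fix $\cS\in\cG(e^{-\delta}\rho,e^\delta\zeta)$ and a unit source $f$, and we prove \eqref{eq:R3} and $\cF(Rf)\lesssim1$.

\emph{Step 1: Revealing atoms.} Sample a configuration. At rate one for each remaining vertex, reveal the atom that covers it and delete that atom. The remaining system $\cS_t$ is a Markov chain with generator
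\[
\cL\Phi(\cS')=\sum_a|a|\,p'_a\big(\Phi(\cS'-a)-\Phi(\cS')\big).
\]
Let $\tau$ be the first time at which $\cS_t$ is not $\delta/8$-close to $\cS$. For $t<\tau$, the system $\cS_t$ is weakly regular by Lemma~\ref{lem:close}. Together with $Q_v\le\rho\,\cE$, this shows that every $\cS_t-a$ is $\delta/4$-close to $\cS$, and so is weakly regular too. We claim that
\begin{equation}\label{eq:tau}
\P(\tau\le\theta)\le\delta^{20}.
\end{equation}

Fix an atom $b$, and let $X_t:=\log(p_b(t)/p_b)$, frozen at its last value once $b$ loses a vertex. Deleting an atom $a$ disjoint from $b$ multiplies $e^{X}$ by $1+r'_b(a)$. Before $\tau$, we have $|r'_b(a)|\le\delta^3$ and $\norm{r'_b}'^2\le K$. Moreover, the sum of $|a|p'_ar'_b(a)$ over these $a$ is $O(1)$ by \eqref{eq:conservation}. A second-order expansion gives
\[
\cL e^{\pm X/\delta^2}\le CK\delta^{-4}e^{\pm X/\delta^2}.
\]
As $K\delta^{-4}\theta=\delta^8$, the probability that $|X|$ exceeds $\delta/8$ by time $\theta\wedge\tau$ is at most $4e^{-1/(8\delta)}$.

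Next, view each $Q_v$ as a positive semidefinite operator on $(\R^\cV,\cE)$, and let $M_t$ be the sum of $Q_v$ over the deleted vertices. By \eqref{eq:forms}, each jump of $M_t$ is at most $2\rho I$, and the sum of the jumps weighted by their rates is at most $4I$. The Golden--Thompson inequality, together with $e^Y\le I+2Y$ for $0\le Y\le I$, gives
\[
\cL\tr e^{M/(2\rho)}\le(4/\rho)\tr e^{M/(2\rho)}.
\]
Since $M_t$ increases, its norm exceeds $\delta/8$ by time $\theta$ with probability at most $2Ne^{(4\theta-\delta/16)/\rho}$. There are at most $3N^2$ atoms and $1/\delta\ge(\log N)^5$, so \eqref{eq:tau} follows.

\emph{Step 2: Second differences.} Let $\cS'=\cS_t$ with $t<\tau$, and let $W$ be its vertex set. The restriction of $f$ is at most twice a unit source of $\cS'$. Put $G:=R'f$, and let $u$ be its restriction to $W$. For $v\in W\setminus a$, put
\[
k_a(v):=F'(a\cup v)-F'(a)-F'(v)+F'(\emptyset).
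\]
This is both the change of $u_v$ when $a$ is deleted and the change of $G(a)$ when $v$ is deleted. Define
\[
\Phi:=|u|_W^2,\qquad\Theta:=\sum_a|a|\,p'_a\,|k_a|^2_{W\setminus a}.
\]
By weak regularity and Lemma~\ref{lem:close}, $\Phi\lesssim K$ up to and including time $\tau$. Using the same lemma, extend each $k_a$ to an element of the Hilbert space $\cH:=(\R^\cV,\cF)$, so that
\begin{equation}\label{eq:ksum}
\sum_ap'_a\,\cF(k_a)\lesssim\Theta .
\end{equation}
We claim that
\begin{equation}\label{eq:sub}
\cL\Phi\ge\tfrac12\Theta-CK^2 .
\end{equation}
A pair of vertices loses a member at rate at most $4$. Expanding the squares therefore gives
\[
\cL\Phi\ge\Theta-4\Phi+2\sum c_{vw}(u_v-u_w)d_{vw},\qquad d_{vw}:=\sum_{a\not\ni v,w}|a|\,p'_a\big(k_a(v)-k_a(w)\big).
\]
Here and below, sums against $c_{vw}$ run over pairs in $W\cup\{\emptyset\}$. By the Cauchy--Schwarz inequality, \eqref{eq:sub} follows once we show that
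\begin{equation}\label{eq:drift}
\sum c_{vw}d_{vw}^2\lesssim K\Theta+K^2 .
\end{equation}

Let $\bar k:=\sum_a|a|p'_ak_a$. The quantities $d_{vw}$ and $\bar k(v)-\bar k(w)$ differ by the terms with $a$ containing $v$ or $w$, whose total weight is at most $4$. By Cauchy--Schwarz and \eqref{eq:ksum}, these terms contribute $O(\Theta)$ to \eqref{eq:drift}. It remains to bound $|\bar k|_W^2$.

Test the orthogonality in \eqref{eq:conservation} against $\nabla1(a)=|a|$, once in $\cS'-v$ and once in $\cS'$, and subtract. This gives
\[
\sum_a|a|\,p'_a\Big[\big(1+r'_v(a)\big)k_a(v)+r'_v(a)(f+G)(a)\Big]=0,\qquad v\in W .
\]
The extended values of $k_a$ do not enter, since $1+r_v'(a)=0$ for $a\ni v$. Thus $\bar k=-R'g-m$ on $W$, where
\[
g(a):=|a|(f+G)(a),\qquad m(v):=\mu_v(v),\qquad\mu_v:=\sum_a|a|\,p'_a\,r'_v(a)\,k_a\in\cH ,
\]
and we set $\mu_\emptyset:=0$. Weak regularity, applied twice, gives $|R'g|_W^2\lesssim K^2$. For $m$, write
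\[
m(v)-m(w)=(\mu_v-\mu_w)(v)+\big(\mu_w(v)-\mu_w(w)\big).
\]
The square of the first term is at most $3\cF(\mu_v-\mu_w)$, by \eqref{eq:forms}. Let $(e_l)$ be an orthonormal basis of $\cH$, and let $g_l(a):=|a|\langle k_a,e_l\rangle_\cH$. Then $\langle\mu_v,e_l\rangle_\cH=R'g_l(v)$, so
\[
\sum c_{vw}\,\cF(\mu_v-\mu_w)=\sum_l|R'g_l|_W^2\lesssim K\sum_l\norm{g_l}'^2\lesssim K\Theta .
\]
The square of the second term is at most $4K\sum_ap'_a(k_a(v)-k_a(w))^2$, because $\norm{r'_w}'^2\le K$. Its sum against $c_{vw}$ is also $O(K\Theta)$. This proves \eqref{eq:drift}.

\emph{Step 3: The response is nearly a gradient.} Let $j\in W$ be a column, and let $a,b$ be distinct atoms containing $j$. Computing $F'(a\cup b)-F'(\emptyset)$ in two ways gives
\[
G(a)+u_{b\setminus j}+k_a(b\setminus j)=G(b)+u_{a\setminus j}+k_b(a\setminus j).
\]
Let $\varphi:=u$ on rows, and let $\varphi_j:=\sum_{a\ni j}p'_a(G(a)-u_{a\setminus j})$ on columns. Then $G-\nabla\varphi$ vanishes on row monomers, and every other atom contains exactly one column. Therefore, by \eqref{eq:forms} and \eqref{eq:ksum},
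\begin{align*}
\norm{G-\nabla\varphi}'^2&=\frac12\sum_j\ \sum_{a,b\ni j,\ a\ne b}p'_ap'_b\big(k_a(b\setminus j)-k_b(a\setminus j)\big)^2\\
&\le2\sum_j\sum_{a\ni j}p'_a\sum_ip'_{ij}\,k_a(i)^2\lesssim\rho\,\Theta .
\end{align*}

By \eqref{eq:conservation}, the projection of $G$ onto the gradients is minus that of $f$. This projection has norm $O(1)$; for $f=\mathbf 1_b/p_b$, use $\varphi_v^2\le3\cE'(\varphi)$ for arbitrary $\varphi$. It follows that $\norm G'^2$ is $O(1+\rho\Theta)$, and so is $\cE'(\varphi)$ for the function $\varphi$ constructed above. The same argument applies with rows and columns exchanged, so
\begin{equation}\label{eq:ohm}
\Phi\le2\cF'(u)\lesssim1+\rho\,\Theta .
\end{equation}
Moreover, $\Var'Y_f=\langle f,f+G\rangle'$, and $f+G$ is orthogonal to the gradients. Hence, if $\norm f\le1$,
\begin{equation}\label{eq:varohm}
|\Var'Y_f-V'(f)|\lesssim\sqrt{\rho\,\Theta}.
\end{equation}

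\emph{Step 4: Return to time zero.} By Dynkin's formula, \eqref{eq:sub} and $0\le\Phi\lesssim K$,
\[
\E\int_0^{\theta\wedge\tau}\Theta_t\,dt\lesssim K+K^2\theta\lesssim K .
\]
So there is a time $t\le\theta$ with $\E[\rho\,\Theta_t;\,t<\tau]\lesssim\rho K/\theta\le\delta^6$. Using \eqref{eq:sub} again, and then \eqref{eq:ohm} and \eqref{eq:tau},
\[
\cF(Rf)=\Phi_0\le\E\Phi_{t\wedge\tau}+CK^2\theta\lesssim1 .
\]

Now let $\norm f\le1$. When $a$ is revealed, the conditional mean of $Y_f$ jumps by $(f+G)(a)$. Hence $\Var Y_f$ differs by $O(K\theta)$ from the expected variance in $\cS_{t\wedge\tau}$. That variance is always $O(K)$, and on $\{t<\tau\}$ it is given by \eqref{eq:varohm}. Each atom loses a vertex by time $t$ with probability at most $4\theta$. The last claim of Lemma~\ref{lem:close} now yields $|\Var Y_f-V(f)|\lesssim\delta$.

\emph{Step 5: Pointwise bounds.} Let $\cS\in\cG(e^{-2\delta}\rho,e^{2\delta}\zeta)$. For every atom $a$, the system $\cS-a$ is $O(\delta^3)$-close to $\cS$, so Steps 1--4 apply to it. By Cauchy--Schwarz, \eqref{eq:forms} and Lemma~\ref{lem:close}, we get
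\[
\Big|\sum_jp_{wj}R^wf(j)\Big|\lesssim\sqrt\rho,\qquad\Big|\sum_lp^i_{jl}R^{ij}f(l)\Big|\lesssim\sqrt\rho .
\]
With \eqref{eq:onestep}, this proves \eqref{eq:R2}.

It remains to bound $\norm{Rf}$. By \eqref{eq:R3}, $0\le I+R\le2I$, so $\norm{Rf}\le\norm f$. By \eqref{eq:R2}, $\norm{r_b}=\sup_{\norm f\le1}|Rf(b)|\lesssim1$. This completes the proof of \eqref{eq:R1}.
\end{proof}

\subsection{Analytic continuation}

Put $s:=(\log N)^{-3}$.

\begin{lemma}\label{lem:continue}
Let $\rho\le\delta^{40}$ and $N^{-12}\le\zeta\le2\delta^2$. If all systems in $\cG(\rho,(1+s)\zeta)$ are regular, then all systems in $\cG(e^{-2\delta}\rho,\zeta)$ are weakly regular.
\end{lemma}

\begin{proof}
Let $\cS\in\cG(e^{-2\delta}\rho,\zeta)$ have normalized weights. Let $\cS(t)$ be obtained by adding $t\zeta$ to every monomer weight, and let $Z_t$ be its partition function. Put
\[
y_a(t):=\log\frac{Z_t(a)\,Z_0(\emptyset)}{Z_t(\emptyset)\,Z_0(a)},\qquad\Delta(\cS):=\max_a\max_{0\le t\le1}|y_a(t)| .
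\]
Then $p_{ij}(t)=p_{ij}e^{y_{ij}(t)}$ and $p_v(t)=(p_v+t\zeta)e^{y_v(t)}$. In Steps 1 and 2 we assume that $\Delta(\cS)\le\delta$.

\emph{Step 1: $\cS$ is weakly regular.} For $t\in[2s,1]$, the system $\cS(t)$ lies in $\cG(\rho,(1+s)\zeta)$, and so is regular. Consider the ellipse with foci $2s$ and $1$ on which the Green function $g$ of $\mathbb C\setminus[2s,1]$, with pole at infinity, equals $\log2$. It surrounds $[0,1]$, and inside it $\operatorname{Re}t\ge-1/8$ and $|t|\le2$.

For such $t$, the monomer weights have real part at least $\zeta/2$ and modulus at most $3p_v$. Also $\sum_j\lambda_{vj}\le1$. Induction on the number of vertices in \eqref{eq:cavity} shows that, in every subsystem,
\[
\operatorname{Re}x_v^U>0,\qquad\zeta/5\le|x_v^U|\le2/\zeta .
\]
Consequently $r_a(b)$ and $Rf(a)$, for a unit source $f$ of $\cS$, are holomorphic in $t$ and bounded by $N^C$ inside the ellipse.

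Let $h$ be a holomorphic function with values in a Hilbert space, with $\norm h\le1$ on $[2s,1]$ and $\norm h\le N^C$ inside the ellipse. By the maximum principle, $\log\norm h\lesssim g\log N$. Since $g\lesssim\sqrt s$ on $[0,2s]$, we get $\norm h\le2$ on $[0,1]$.

Apply this to $Rf$, measured in the norm $(\norm\cdot^2+\cF)^{1/2}$ of $\cS$, which is comparable to that of $\cS(t)$ for $t\in[0,1]$. Apply it also to $r_a(b)/(K_*\delta^{20})$. We find that $\norm{Rf}^2+\cF(Rf)\lesssim1$ at $t=0$, and that
\begin{equation}\label{eq:rsmall}
|r_a(b)|\le2K_*\delta^{20}\qquad\text{for disjoint }a,b\text{ and all }t\in[0,1].
\end{equation}
Thus $\cS$ is weakly regular.

\emph{Step 2: In fact $\Delta(\cS)\le\delta/2$.} In this step $p$ and $r$ refer to $\cS(t)$. Differentiating the partition functions gives
\[
y_w'(t)=\zeta\sum_ve^{y_v(t)}r_w(v).
\]
By \eqref{eq:ward}, $\sum_v|r_w(v)|\le2/\zeta$. The signed sum is much smaller. Indeed, \eqref{eq:conservation} and \eqref{eq:ward} give $|\sum_{ij}p_{ij}r_w(ij)|\le1$, and
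\[
\sum_v(1-p_v)r_w(v)=\sum_{ij}p_{ij}\big(r_w(i)+r_w(j)\big).
\]
Together with \eqref{eq:three} and \eqref{eq:rsmall}, these yield $|\sum_vr_w(v)|\le2+C\delta^{10}/\zeta$. Therefore
\[
|y_w'(t)|\lesssim\delta^2+\max_v|y_v(t)| .
\]
By Gronwall's inequality, $|y_w(t)|\lesssim\delta^2$. By \eqref{eq:rsmall}, $y_{ij}=y_i+y_j+O(\delta^{20})$. Hence $\Delta(\cS)\lesssim\delta^2$.

\emph{Step 3: Removing the assumption.} The conditions \eqref{eq:hardy} are linear in $p$. So the systems in $\cG(e^{-2\delta}\rho,\zeta)$ on a given vertex set form a convex set of vectors $p$. On this set $\Delta$ is continuous, and by Step 2 it takes no value in $(\delta/2,\delta]$. The set contains all systems with sufficiently small dimer probabilities, and for those $\Delta\le2\zeta+o(1)<\delta/2$. Hence $\Delta\le\delta/2$ on the whole set, and Step 1 always applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
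By Lemmas~\ref{lem:start} and \ref{lem:improve}, all systems in $\cG(e^{-2\delta}\delta^{40},e^{2\delta}\delta^2)$ are regular. Lemmas~\ref{lem:continue} and \ref{lem:improve} carry this property from $\cG(\rho,\zeta)$ to $\cG(e^{-4\delta}\rho,e^{2\delta}\zeta/(1+s))$. After $O((\log N)^4)$ rounds, the second parameter is below $N^{-11}$. The first has been multiplied by $e^{-O(\delta(\log N)^4)}\ge1/2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The resistance parameter}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Let $\bar\beta=0$. Taking $\alpha=0$ and averaging the first inequality of Definition~\ref{def:rho} over $i$ shows that $\rho(Q)\ge1/N$. We have $\rho(J)=1/N$, and the defining inequalities are linear in $Q$. This gives the bound along the segment.

With $T=Q^\top Q$, we have
\[
e:=\min_\alpha\norm{\alpha\oplus\beta}_Q^2=\langle\beta,(I-T)\beta\rangle\ge\gamma(Q)\sum_j\beta_j^2 ,
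\]
which gives the bound by the gap. Finally, write $\beta=(I-T)\beta+T\beta$. The first term has squared Euclidean norm at most $e$. By Cauchy--Schwarz, $(T\beta)_j^2\le e\sum_{n\ge2}((T^n)_{jj}-1/N)$. This proves \eqref{eq:returns}. The inequalities for $\alpha$ are symmetric.
\end{proof}

\subsection{Removing the last monomers}

Fix a positive doubly stochastic matrix $P$ with $\rho(P)\le\delta^{400}$. Then $\delta^{400}\ge1/N$. Let $S$ be a set of $k:=\lceil\delta^{-41}\rceil$ rows, and let $B$ be a positive $N\times N$ matrix. Consider a system on the rows outside $S$ and all $N$ columns, with dimer weights $B_{ij}$. For $s\in S$ and columns $j$, put
\[
M:=\sum_jp_j,\qquad\omega_j:=\frac{p_j}M,\qquad c_s:=\frac1M\sum_jB_{sj}x_j,\qquad q_{sj}:=\frac{B_{sj}x_j}{Mc_s}.
\]
Both $\omega$ and $q_s$ are probability vectors. We call the system \emph{admissible} if all the ratios
\[
p_{ij}/P_{ij},\qquad q_{sj}/P_{sj},\qquad p_i/N^{-10},\qquad p_j/(k/N)
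\]
lie in $[\frac12,2]$, where $i$ ranges over the rows outside $S$. There are always exactly $k$ more column monomers than row monomers, so in this case $M=k+O(N^{-9})$.

\begin{lemma}\label{lem:admissible}
An admissible system is regular. For all $s\in S$ and $u\in\R^\cV$,
\begin{equation}\label{eq:fine}
\Big|\sum_j(q_{sj}-\omega_j)u_j\Big|\lesssim\delta^{200}\cF(u)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:per}
\per B=\big(1+O(\delta^{18})\big)\,k!\,Z(\emptyset)\prod_{s\in S}c_s,\qquad B_{sj}\frac{\per B(s|j)}{\per B}=\big(1+O(\delta^{18})\big)\,q_{sj}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ equal $\alpha$ on rows and $\beta$ on columns. Extend $\alpha$ to $S$ by $\alpha_s:=-\sum_jP_{sj}\beta_j$. By Definition~\ref{def:rho}, the rows in $S$ contribute at most a fraction $k\delta^{400}$ of $\norm{\alpha\oplus\beta}_P^2$. Hence
\begin{equation}\label{eq:extend}
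\norm{\alpha\oplus\beta}_P^2\le3\cE(\varphi).
\end{equation}
The column monomers give $\bar\beta^2\le2\cE(\varphi)/k$, and Jensen's inequality gives $(\bar\alpha+\bar\beta)^2\le3\cE(\varphi)/N$. So the system lies in $\cG(C/k,N^{-11})$, and it is regular by Proposition~\ref{prop:regular}.

We have $q_s\le2P_s$ and $\omega\lesssim N^{-1}\sum_iP_i$, where $P_i$ is the $i$th row. By Definition~\ref{def:rho} and \eqref{eq:extend}, the averages of $\beta$ under $q_s$ and under $\omega$ are both within $O(\delta^{200}\cE(\varphi)^{1/2})$ of $\bar\beta$. Minimizing over $\alpha$ proves \eqref{eq:fine}.

For vectors $y^1,\dots,y^k$ indexed by the columns, let $k!\,H(y^1,\dots,y^k)$ be the permanent of $B$ with the rows in $S$ replaced by these vectors. Then $h(y):=H(y,\dots,y)$ is the partition function with column monomer weights $y$ and no row monomers. Let $z$ be the actual column monomer weights. By \eqref{eq:cavity} and Hurwitz's theorem, $h(y)\ne0$ when all $\operatorname{Re}y_j>0$. Since $h$ is homogeneous of degree $k$, it follows that for real $y$,
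\[
h(z+ty)=h(z)\prod_{l=1}^k(1+t\mu_l)\qquad\text{with real }\mu_l=\mu_l(y).
\]
G{\aa}rding \cite{Gar} proved that the polarization $H$ is then nonnegative whenever each argument lies in the cone $\{y:\mu_l(y)\ge0\text{ for all }l\}$. This cone contains all nonnegative vectors.

Take $y:=B_s/c_s-z$, and put $\nu:=q_s-\omega$ and $g_j:=y_j/z_j=\nu_j/\omega_j$. Then $|g_j|\lesssim N$. Let $T$ be the set of column monomers, and let $\E_0$ denote expectation given that there are no row monomers. This event has probability $1-O(N^{-9})$, and
\[
\prod_l(1+t\mu_l)=\E_0\prod_{j\in T}(1+tg_j).
\]
Without the conditioning,
\[
\E\sum_{j\in T}g_j=M\sum_j\nu_j=0,\qquad\E\sum_{j,l\in T,\ j\ne l}g_jg_l=M^2\sum_{j,l}\nu_j\nu_l\,r_j(l)=O(k^2\delta^{200}).
\]
The last bound uses \eqref{eq:fine} with $u=r_j$, together with \eqref{eq:R1}. The conditioning changes both sums by $O(N^{-5})$. Comparing the coefficients of $t$ and $t^2$, we get $\sum_l\mu_l^2\lesssim k^2\delta^{200}$. So all $|\mu_l|\le\eta:=C\delta^{59}$, and $\eta z\pm y$ lie in the cone.

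By G{\aa}rding's theorem, we may replace an argument $B_s/c_s$ of $H$ by $z$, at the price of a factor in $[1-\eta,1+\eta]$, provided the other arguments are nonnegative. Note that $k\eta\lesssim\delta^{18}$. Replacing all $k$ arguments proves the first formula in \eqref{eq:per}, since $h(z)=(1+O(N^{-9}))Z(\emptyset)$. For the second, put the unit vector $e_j$ in place of $B_s$, replace the other $k-1$ arguments, and use
\[
\frac{H(e_j,z,\dots,z)}{h(z)}=\frac{\P_0(j\in T)}{kz_j}=\big(1+O(N^{-8})\big)\frac{x_j}M .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For each set $S$ of $k$ rows, let $\cS_S$ be the system above with $B=A$, and with monomer weights chosen so that
\[
p_i=N^{-10},\qquad p_j=\big(k+(N-k)N^{-10}\big)/N
\]
for all rows $i\notin S$ and all columns $j$. Such weights exist by the fact on exponential families, applied to the monomer indicators. They are unique up to multiplying those of the rows by a constant and dividing those of the columns by it. Let $\Delta$ be the largest of the numbers $|\log(p_{ij}/P_{ij})|$ and $|\log(q_{sj}/P_{sj})|$, over all $S$ and all entries.

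\emph{Part (ii).} Suppose first that $\Delta\le1/2$, so that every $\cS_S$ is admissible. By \eqref{eq:per}, $q_{sj}=(1+O(\delta))P_{sj}$. In particular, for $s\in S$, the vector $(P_{sj}/A_{sj})_j$ is proportional to $(x_j)_j$, up to factors $1+O(\delta)$. Any two rows lie in a common set $S$, so the same holds for every row in place of $s$. This is the assertion of (ii).

By \eqref{eq:R2}, also $p_{ij}=(1+O(\delta))A_{ij}x_ix_j$. The rows of $p$ and $P$ have sums $1-N^{-10}$ and $1$, respectively. Hence $p_{ij}=(1+O(\delta))P_{ij}$, and so $\Delta\lesssim\delta$.

To remove the supposition, consider the Gibbs permutations with mean matrices $(1-t)J+tP$ for $t\in[0,1]$. They exist and vary continuously, by the fact on exponential families. They satisfy the hypothesis of the theorem by Lemma~\ref{lem:rho}. The quantity $\Delta$ does not change when rows and columns of the weights are rescaled, so it is a continuous function of $t$. At $t=0$ it is $O(N^{-10})$, by symmetry. Therefore $\Delta\lesssim\delta$ for all $t$, and (ii) is proved.

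\emph{Part (i).} Put $b:=\norm f_\infty$. Choose $S$ so that its rows contribute at most $k/N$ to $\norm f_P^2$. Regard $f$ as a function on the atoms of $\cS_S$ that vanishes on monomers. We first show that, in this system,
\begin{equation}\label{eq:VV}
V(f)=V_P(f)+O(\delta).
\end{equation}
For the lower bound on $V(f)$, take its minimizer $\varphi$, which has $\cE(\varphi)\lesssim1$, and extend it as in \eqref{eq:extend}. The rows in $S$ add only $O(k/N+k\delta^{400})$, and $\Delta\lesssim\delta$. For the upper bound, take the minimizer for $V_P(f)$ with $\bar\beta=0$. It has $\norm{\alpha\oplus\beta}_P\le1$. By Definition~\ref{def:rho}, the monomers add only $O(k\delta^{400})$. This proves \eqref{eq:VV}.

For $|t|\le1$, let $B_{ij}:=A_{ij}e^{tf_{ij}}$ and keep the monomer weights fixed. Let $Z_t$ be the resulting partition function. As long as the system is admissible, \eqref{eq:response} and \eqref{eq:R2} give
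\[
\frac d{dt}\log p_a=(f+Rf)(a)=O(b+\delta),\qquad\frac d{dt}\log x_j=Rf(j)=O(b+\delta).
\]
If $c$ is small enough, the system therefore stays admissible for $|t|\le1$, and its marginals change by factors $1+O(b+\delta)$. By \eqref{eq:R3} and \eqref{eq:VV},
\[
\frac{d^2}{dt^2}\log Z_t=\Var Y_f=V_P(f)+O(b+\delta).
\]
Moreover, by \eqref{eq:fine} and \eqref{eq:R1},
\[
\frac d{dt}\sum_{s\in S}\log c_s=\sum_{s\in S}\sum_j\big[q_{sj}f_{sj}+(q_{sj}-\omega_j)Rf(j)\big]=O\big(kN^{-1/2}+k\delta^{200}\big)=O(\delta^{18}).
\]
Let $m$ be the mean of $Y_f$ at $t=0$. Since $\E e^{t\Upsilon(f)}=\per B/\per A$, \eqref{eq:per} gives
\[
\psi(t):=\log\E e^{t(\Upsilon(f)-m)}=\frac{t^2}2\big(V_P(f)+O(b+\delta)\big)+O(\delta^{18}).
\]
The function $\psi$ is convex and vanishes at $0$, so $\pm\delta\psi'(0)\le\psi(\pm\delta)\lesssim\delta^2$. Thus $|\E\Upsilon(f)-m|\lesssim\delta$, and setting $t=1$ proves (i).\qed

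\subsection{Proof of Theorem~\ref{thm:bridge}}

Put $\gamma:=\gamma(D)$ in case (c), and $\gamma:=1$ in the other cases. Let $\Lambda:=\gamma^{-1}\log N$ and $\delta:=\Lambda^{-5}$. For $t\in[0,1)$, the matrix $D_t:=(1-t)J+tD$ is positive and satisfies the same hypothesis as $D$, with gap at least $\gamma(D)$. Let $P_t$ be the mean matrix for the weights $D_t$. Put $L:=\log(P_t/D_t)$, entrywise, and $m:=\norm L_\infty$.

Suppose that $m\le1/4$. Then $\rho(P_t)\le2\rho(D_t)\le\delta^{400}$, so Theorem~\ref{thm:main}(ii) gives $L=\alpha\oplus\beta+O(\delta)$. Both $P_t$ and $D_t$ are doubly stochastic. Expanding $e^L$ in their row and column sums gives, in the supremum norm,
\begin{equation}\label{eq:linear}
\alpha+D_t\beta=O(\delta+m^2),\qquad\beta+D_t^\top\alpha=O(\delta+m^2).
\end{equation}
We claim that $m\lesssim\Lambda(\delta+m^2)$.

In case (a), $L$ is symmetric, so we may take $\alpha=\beta$. The matrix $(I-D_t)/2$ has norm at most $1$ on $\ell^\infty$ and at most $1/2$ on $\ell^2$. Hence
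\[
(I+D_t)^{-1}=\frac12\sum_{n\ge0}\Big(\frac{I-D_t}2\Big)^n
\]
has norm at most $\sum_n\min\{1,2^{-n}\sqrt N\}\lesssim\log N$ on $\ell^\infty$, and the claim follows.

In case (b), $L$ is invariant under the group. By averaging over it, we may take $\alpha$ and $\beta$ constant, and the claim follows from \eqref{eq:linear}.

In case (c), we may take $\bar\alpha=0$. By \eqref{eq:linear}, $(I-D_tD_t^\top)\alpha=O(\delta+m^2)$. On vectors of mean zero, the inverse of this matrix has $\ell^\infty$ norm at most $\sum_n\min\{1,(1-\gamma)^n\sqrt N\}\lesssim\Lambda$. This bounds $\alpha$, and \eqref{eq:linear} then bounds $\beta$.

Now $m$ is continuous in $t$, it vanishes at $t=0$, and $\Lambda^2\delta\to0$. So $m\lesssim\Lambda\delta\le(\log N)^{-4}$ for all $t<1$. In particular, Theorem~\ref{thm:main}(i) applies, and $V_{P_t}(f)=(1+O(m))V_{D_t}(f)\ge(1+O(m))\,t\,V_D(f)$. Also $\limsup_{t\to1}V_{D_t}(f)\le V_D(f)$. Since $\per D>0$, the law of $\sigma$ is continuous at $t=1$. Letting $t\to1$ for fixed $N$ proves both assertions.\qed

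\subsection{Proof of Corollary~\ref{cor:cloud}}

Constants may now depend on $d$, $q$ and $B$. Put $w:=N\ell^d$. By Schoenberg's theorem, $A$ is positive semidefinite. By uniqueness of the scaling, $D_{ij}=s_iA_{ij}s_j$ for some positive numbers $s_i$. So $D$ is symmetric positive semidefinite.

For a cube $U$, let $s(U)$ be the sum of $s_i$ over its points. Then
\[
s(U)^2\lesssim\sum_{i,j\in U}D_{ij}\le Bw .
\]
Hence $1/s_i=\sum_jA_{ij}s_j\lesssim\sqrt w$. It follows that $s(U)\gtrsim\sqrt w$, and then that $1/s_i\gtrsim\sqrt w$. Thus $D_{ij}\lesssim1/w$ for all $i,j$, and $D_{ij}\gtrsim1/w$ for points in equal or adjacent cubes.

Let $\beta_U$ be the average of $\beta$ over the points of $U$. Keeping only those pairs of points, we obtain
\[
\norm{\alpha\oplus\beta}_D^2\gtrsim\sum_U\sum_{j\in U}(\beta_j-\beta_U)^2+w\sum_{U\sim U'}(\beta_U-\beta_{U'})^2 .
\]
The effective resistance between two vertices of a grid of side $1/\ell$ is at most a multiple of $\mathsf R$, where $\mathsf R=1/\ell$ for $d=1$, $\mathsf R=\log N$ for $d=2$, and $\mathsf R=1$ for $d\ge3$. Therefore $(\beta_U-\bar\beta)^2\lesssim(\mathsf R/w)\norm{\alpha\oplus\beta}_D^2$ for every $U$. Combined with $D_{ij}\lesssim1/w$, this gives
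\[
\rho(D)\lesssim\mathsf R/w\le(\log N)^{-2002}.
\]
So case (a) of Theorem~\ref{thm:bridge} applies.\qed

\end{document}
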